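# The price of non-interactivity in locally differentially private estimation: A three-halves law for symmetric functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under local differential privacy, data owners may randomize independently or react to earlier messages. Interaction is known to improve the minimax rate for the quadratic functional, and for some structured problems its benefit is exponential. We determine its largest possible benefit over all symmetric problems, meaning those that do not depend on how the $k$ possible data values are labelled. Whatever a fully interactive $\alpha$-private protocol achieves with $n$ individuals, one fixed non-interactive mechanism achieves with $n\,(k\wedge\sqrt{n\alpha^2})$ individuals, up to logarithmic factors. Thus the effective sample size $n\alpha^2$ is raised at most to the power $3/2$. Neither smoothness nor additivity of the functional is assumed. Up to logarithms the bound is optimal for all $k$ and $n$, even if the non-interactive protocol may use shared randomness and the interactive one has only two rounds. For densities of smoothness $s$ and functionals that are symmetric in the Haar coefficients of each level, the optimal exponent is $(2s+3)/(2s+2)$.

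## 1. Introduction

Statistical conclusions are increasingly drawn from records that their owners are unwilling to hand over. Local differential privacy lets each owner perturb a record before releasing it (Warner, 1965; Dwork et al., 2006; Kasiviswanathan et al., 2011). The designer of such a system must decide whether participants may react to each other's messages. A non-interactive collection is carried out once and can be reused. An interactive one needs coordination and is usually tailored to a single question.

For linear functionals on convex models, interaction does not improve the rate (Rohde and Steinberger, 2020). Butucea, Rohde and Steinberger (2023) discovered that it does for $\int f^2$. Write $N=n\alpha^2$ for the effective sample size. At smoothness $s\le 1/2$, their rates are $N^{-4s/(4s+3)}$ without interaction and $N^{-4s/(4s+2)}$ with it, up to logarithms. Giving up interaction therefore raises $N$ to the power $(4s+3)/(4s+2)$, which tends to $3/2$ as $s\to0$.

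That example involves a polynomial of degree two and a protocol with two rounds. It leaves open how much can be gained for an arbitrary functional with arbitrarily many rounds. We answer this for symmetric problems. They include estimation of entropies, power sums, support size, distance to uniformity and the sorted probability vector, as well as every label-invariant testing problem.

The results are as follows.

- **A universal upper bound.** We construct one non-interactive mechanism, without shared randomness, whose output can simulate the transcript of any fully interactive protocol run on randomly relabelled data. The sample size grows by the factor $k\wedge\sqrt N$, up to logarithms (Theorem 3.1).
- **Optimality.** This factor is necessary, up to logarithms, even with shared randomness. The quadratic functional on a suitable model is an extremal example (Theorem 3.3).
- **Limits of full interaction.** After relabelling, a private protocol perceives the small probabilities only through their first $O(\log k)$ power sums. It perceives the very small ones only through their mass and Euclidean norm (Theorems 4.1 and 4.2).
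- **Smooth densities.** On Haar–Hölder bodies of smoothness $s$, the optimal factor for levelwise symmetric problems is $N^{1/(2s+2)}$, up to logarithms (Theorem 5.1).

These results concern sample size. We do not claim that the simulation is computationally efficient, and the powers of the logarithms are not optimized.

### 1.1 Background on interaction and symmetric functionals

Without symmetry, there are exponential gaps between non-interactive and sequential protocols (Kasiviswanathan et al., 2011; Daniely and Feldman, 2019), and between sequential and fully interactive ones (Joseph, Mao and Roth, 2020).

Symmetric problems have mostly been studied one at a time. Uniformity testing at constant distance needs $N\asymp k^{3/2}$ without interaction and $N\asymp k$ with sequential interaction. There, shared randomness alone closes the gap (Acharya, Canonne and Tyagi, 2020; Acharya et al., 2021, 2022; Berrett and Butucea, 2020). Butucea and Issartel (2021) treat power sums. Issartel (2026) proves general lower bounds for additive functionals under non-interactive mechanisms. Randrianarisoa, Steinberger and Szabó (2025) construct a single release that serves a class of functionals of a smooth density. We know of no earlier comparison of the protocol classes that covers all symmetric problems.

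Treating frequent symbols individually and rare ones through moments is the idea behind the non-private theory of Valiant (2011). Moment matching is also the standard route to lower bounds for nonsmooth functionals (Wu and Yang, 2016; Issartel, 2026). The question itself has a counterpart in quantum query complexity, where symmetry rules out exponential speed-ups (Aaronson and Ambainis, 2014).

### 1.2 Organization of the paper

Section 2 fixes the setting. Section 3 presents the mechanism, the main theorem and the matching lower bound. Section 4 states the two results on fully interactive protocols on which the main theorem rests. Section 5 treats densities. Proofs are in Appendices A–C.

## 2. Preliminaries and notation

The confidential data $X_1,\dots,X_n$ are i.i.d. with law $p$ in the simplex $\Delta_k$ of distributions on $[k]=\{1,\dots,k\}$, where $k\ge2$. In Section 5 they have a density on $[0,1]$ instead. Throughout, $\alpha\in(0,1]$ and $N=n\alpha^2\ge1$. We write $\langle g,f\rangle=\int gf$, with respect to counting or Lebesgue measure and without complex conjugation.

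### 2.1 Classes of privacy protocols

A channel is $\alpha$-private if changing one data point changes the probability of any event by a factor of at most $e^\alpha$. Such a channel is called

- *non-interactive* (NI) if it is a product of channels acting on single data points;
- *non-interactive with shared randomness* (SR) if it is NI conditionally on a public seed independent of the data;
- *sequentially interactive* (SI) if each individual speaks once and may use earlier messages.

In a *fully interactive* (FI) protocol, individuals may speak repeatedly and in adaptive order, and the whole transcript must be $\alpha$-private. The likelihood of a transcript is then a product of one factor per individual (Joseph et al., 2019; Duchi and Rogers, 2019). Dividing each factor by its infimum over the data point gives
$$
Q(dz\mid x_1,\dots,x_n)=\prod_{u=1}^n g_u(z,x_u)\,\mu(dz),\qquad 1\le g_u\le e^\alpha. \tag{2.1}
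$$
We take (2.1) as the definition of the class FI. It contains the other three classes.

When the data have density $f$, the transcript has law
$$
Q_f(dz)=\prod_{u=1}^n\langle g_u(z),f\rangle\,\mu(dz).
$$
We use this formula for signed and complex $f$ as well. The measure $Q_f$ has total mass one whenever $\int f=1$. Since $(e^\alpha-1)/2\le\alpha$,
$$
|\langle g_u(z),v\rangle|\le\alpha\|v\|_1\qquad\text{if }\textstyle\int v=0. \tag{2.2}
$$

### 2.2 Symmetric problems and minimax error

For a functional $T$ on a model $\mathcal P$ and a protocol class $*$, put
$$
\mathcal E^{(*)}_n(T,\mathcal P)=\inf\Big\{r:\ \sup_{p\in\mathcal P}Q_p\big(|\hat T-T(p)|>r\big)\le\tfrac14\ \text{ for some }Q\text{ in class }*\text{ and some }\hat T\Big\}.
$$
Estimators may be randomized. Let $p^\pi$ denote $p$ with its coordinates permuted by $\pi$. The pair $(T,\mathcal P)$ is *symmetric* if $p^\pi\in\mathcal P$ and $T(p^\pi)=T(p)$ for all $p\in\mathcal P$ and all $\pi$. In that case, a guarantee under all $Q_p$, $p\in\mathcal P$, also holds under
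$$
\bar Q_p=\frac1{k!}\sum_\pi Q_{p^\pi}.
$$

### 2.3 Further notation

For $I\subseteq[k]$, $p_I$ is the restriction of $p$ to $I$, extended by zero where needed, and $p(I)$ is its mass. We write $s_m(x)=\sum_ix_i^m$ and $e_i$ for the unit vectors. Unless stated otherwise, $d=1+\lceil\log_2k\rceil$, and the constants $c,C,C_0$ and those implied by $\lesssim$ are absolute.

## 3. Non-interactive privacy protocols

### 3.1 Upper bounds

The mechanism has two ingredients. The first is coordinatewise randomized response (Erlingsson, Pihur and Korolova, 2014; Duchi, Jordan and Wainwright, 2018). An individual holding $X$ releases $k$ conditionally independent variables with values $\frac12\pm\frac12\coth(\alpha/4)$ and means $\mathbf 1\{X=i\}$. This release is $\alpha$-private.

We call the average $\hat p$ of $B$ such releases a *histogram of size $B$*. Hoeffding's lemma, applied first given $X$ and then to $X$, together with $\coth(\alpha/4)\le5/\alpha$, gives
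$$
\mathbb E\exp\langle a,\hat p-p\rangle\le\exp\Big(\frac{4\|a\|_2^2}{\alpha^2B}\Big),\qquad a\in\mathbb R^k. \tag{3.1}
$$
Also, $\mathbb E\,\hat p_i\hat p_{i'}=(1-1/B)p_ip_{i'}$ for $i\ne i'$.

The second ingredient is a fixed sign matrix. Take an integer $\Lambda\ge C_0\log(kn)$, with $C_0$ sufficiently large, and set
$$
\theta=\Lambda^{-3}N^{-1/2},\qquad \rho=\Lambda^{-2}\theta,\qquad m_0=\lceil\Lambda\rho^{-2}\rceil. \tag{3.2}
$$
For an $m_0\times k$ matrix $A$ of independent random signs and any bounded $S\subset\mathbb R^k$, the matrix deviation inequality (Vershynin, 2018, Theorem 9.1.1) states that
$$
\mathbb E\sup_{v\in S}\big|\|Av\|_2-\sqrt{m_0}\|v\|_2\big|\lesssim\mathbb E\sup_{v\in S}|\langle\xi,v\rangle|,\qquad \xi\sim\mathcal N(0,\mathrm{Id}).
$$
For the unit $\ell_1$-ball the right side is $\lesssim\sqrt{\log k}$. We can therefore fix $A\in\{\pm1\}^{m_0\times k}$ with
$$
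\big|m_0^{-1/2}\|Av\|_2-\|v\|_2\big|\le\rho\|v\|_1\qquad\text{for all }v\in\mathbb R^k. \tag{3.3}
$$

Now define the channel $Q^*$. If $k\le\sqrt N$, it produces $n$ histograms of size $\Lambda k$. Otherwise, disjoint groups of individuals produce the following.

- **(a)** Histograms $\hat p^{(0)},\dots,\hat p^{(d)}$, each of size $\lceil8\Lambda\alpha^{-2}\theta^{-3}\rceil$.
- **(b)** Two vectors $Y,Y'\in\mathbb R^{m_0}$. The $l$-th coordinate of each averages the releases of $\lceil5\alpha^{-2}\rho^{-1}\rceil$ individuals, who report $\pm\coth(\alpha/2)$ with conditional mean $A_{lX}$.
- **(c)** A further $n$ histograms, each of size $\lceil4\Lambda/\theta\rceil$.

The channel $Q^*$ is non-interactive and $\alpha$-private. It depends only on $k,n,\alpha$ and $\Lambda$.

**Theorem 3.1.** *The channel $Q^*$ uses at most $\Lambda^{17}\,n\,(k\wedge\sqrt{n\alpha^2})$ individuals. For every fully interactive $\alpha$-private channel $Q$ on $n$ individuals there is a Markov kernel $\Psi$ such that*
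$$
\sup_{p\in\Delta_k}d_{TV}\big(\Psi Q^*_p,\ \bar Q_p\big)\le C/\Lambda .
$$

In particular, for any symmetric model and any label-invariant loss with values in $[0,1]$, the minimax risk under $Q^*$ exceeds the fully interactive one by at most $C/\Lambda$. For functionals no remainder is needed.

**Corollary 3.2.** *For every symmetric pair $(T,\mathcal P)$,*
$$
\mathcal E^{(NI)}_{n'}(T,\mathcal P)\le\mathcal E^{(FI)}_n(T,\mathcal P)\qquad\text{whenever}\quad n'\ge C\log^{17}(kn)\;n\,\big(k\wedge\sqrt{n\alpha^2}\big).
$$
*The same non-interactive mechanism serves all such pairs.*

To see this, choose $\Lambda\asymp\log(kn)$ so that the error in Theorem 3.1 is at most $1/12$. The interactive estimator, applied to a simulated transcript, fails with probability at most $1/3$. The median of five independent repetitions fails with probability less than $1/4$.

Quadratic risk transfers in the same way. If $T$ takes values in $[0,1]$ and the interactive estimator has maximal quadratic risk $\mathcal M$, then the clipped median of $j$ repetitions has risk at most $8\mathcal M+e^{-j/8}$.

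### 3.2 Lower bounds

Let $D(p)=\sum_ip_i^2$ be the quadratic functional.

**Theorem 3.3.** *If $n\alpha^2\ge C\log k$, there is a symmetric model $\mathcal P\subseteq\Delta_k$ such that*
$$
\mathcal E^{(SR)}_{n'}(D,\mathcal P)>\mathcal E^{(SI)}_n(D,\mathcal P)\qquad\text{whenever}\quad n'\le c\,n\,\Big(k\wedge\sqrt{n\alpha^2/\log k}\Big).
$$
*Two rounds suffice for the interactive protocol.*

If $n\alpha^2<C\log k$, the factor in Corollary 3.2 is itself polylogarithmic. Hence the worst-case price of non-interactivity is $k\wedge\sqrt{n\alpha^2}$, up to logarithms, over the whole parameter range. Unlike the gap for uniformity testing, this gap survives shared randomness.

## 4. Fully interactive privacy protocols

Symbols with probability above $\theta$ number at most $1/\theta$, and their effect on a transcript can be simulated directly. The difficulty is to identify what an arbitrary protocol learns about the remaining symbols.

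**Theorem 4.1.** *Let $Q$ be fully interactive, $\vartheta>0$ and $I\subseteq[k]$. Suppose that $p,q\in\Delta_k$ are bounded by $\vartheta$ on $I$, and that*
$$
\|p_{I^c}-q_{I^c}\|_1\le\vartheta,\qquad |s_m(p_I)-s_m(q_I)|\le\vartheta^m\quad(2\le m\le d).
$$
*Then $d_{TV}(\bar Q_p,\bar Q_q)\lesssim d^2\vartheta\sqrt N$.*

Moment matching usually compares priors with independent coordinates. That would not suffice here, because a protocol may detect the fluctuations of $s_2$ under such a prior. (Han and Niles-Weed, 2024, compare permutation mixtures with product mixtures for independent observations.) We instead turn $p$ into $q$ one coordinate at a time. Meanwhile, $d$ auxiliary coordinates move in the complex plane and keep the first $d$ power sums exactly constant.

For large alphabets, $Q^*$ does not estimate $s_2$ as accurately as Theorem 4.1 requires. The next result weakens the requirement on the smallest probabilities from their squared norm to their norm.

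**Theorem 4.2.** *Let $Q$ be fully interactive and let $\theta,\rho$ be as in (3.2). Let $[k]=H\cup M\cup L$ be a partition with $L=\emptyset$ or $|L|\ge2\theta^{-2}$. Suppose that $p,q\in\Delta_k$ are bounded by $\theta$ on $M$ and by $\theta^{3/2}$ on $L$, and that*
$$
\|p_H-q_H\|_1\le\theta,\qquad |s_m(p_M)-s_m(q_M)|\le2(2\theta)^m\ \ (2\le m\le d),\qquad \big|\|p_L\|_2-\|q_L\|_2\big|\le6\rho .
$$
*Then $d_{TV}(\bar Q_p,\bar Q_q)\lesssim1/\Lambda$.*

## 5. Application to smooth densities

Let $h_{jl}$, for $j\ge0$ and $0\le l<2^j$, be the Haar wavelets on $[0,1]$, normalized by $\|h_{jl}\|_1=1$. For $s>0$ and $0<L_0\le1-2^{-s}$, consider the Haar–Hölder body
$$
\mathcal H_s=\Big\{f=1+\sum_{j,l}x_{jl}h_{jl}:\ |x_{jl}|\le L_0\,2^{-j(1+s)}\Big\}.
$$
Its elements are probability densities. The alternatives behind the nonparametric lower bounds of Butucea, Rohde and Steinberger (2023) are of this form.

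Call $(T,\mathcal P)$, with $\mathcal P\subseteq\mathcal H_s$, *levelwise symmetric* if it is invariant under permutations and sign changes of the coefficients within each level. Examples on $\mathcal H_s$ are $\int f^2$ and the Besov sequence norms. General integral functionals $\int\phi(f)$ lack this invariance and are not covered.

**Theorem 5.1.** *(i) For every levelwise symmetric pair,*
$$
\mathcal E^{(NI)}_{n'}(T,\mathcal P)\le\mathcal E^{(FI)}_n(T,\mathcal P)\qquad\text{whenever}\quad n'\ge C\log^{17}(2n)\;n\,N^{1/(2s+2)} .
$$
*(ii) There are $c_s,C_s>0$, depending only on $s$ and $L_0$, with the following property. If $N\ge C_s$, there is a levelwise symmetric model $\mathcal P\subseteq\mathcal H_s$ on which $D(f)=\int f^2$ satisfies*
$$
\mathcal E^{(SR)}_{n'}(D,\mathcal P)>\mathcal E^{(SI)}_n(D,\mathcal P)\qquad\text{whenever}\quad n'\le c_s\,n\,(N/\log N)^{1/(2s+2)} .
$$

Thus an interactive rate $N^{-\gamma}$ for such a problem always implies the non-interactive rate $N^{-\gamma(2s+2)/(2s+3)}$, up to logarithms.

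## Appendix A. Proofs of Section 3 (non-interactive protocols)

Since $C_0$ is large, $\Lambda$ exceeds $d$ and any given absolute constant, and $e^{-c\Lambda}$ absorbs fixed powers of $k,n,\Lambda$. We use this without comment.

### A.1 Proof of Theorem 3.1

Suppose first that $k\le\sqrt N$. Write $p=e_1+\sum_ip_i(e_i-e_1)$, apply a uniformly random permutation to the unit vectors in this representation, and invoke Lemma A.1 below.

Now let $k>\sqrt N$. Groups (a), (b) and (c) contain at most $Cn\sqrt N$ times $\Lambda^{11}$, $\Lambda^{16}$ and $\Lambda^4$ individuals, respectively. This proves the bound on the sample size. We construct $\Psi$ in four steps.

*Step 1: the partition.* Put
$$
H=\{i:\hat p^{(0)}_i>\theta/2\},\qquad L'=\{i:\hat p^{(0)}_i\le\theta^{3/2}/2\}.
$$
Let $L=L'$ if $|L'|\ge2\theta^{-2}$, and $L=\emptyset$ otherwise. Let $M$ contain the remaining symbols.

By (3.1), $\|\hat p^{(0)}-p\|_\infty\le\theta^{3/2}/4$ except with probability $2ke^{-\Lambda/32}$. Condition on such a value of $\hat p^{(0)}$. Then

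- $p_i\ge\theta/4$ on $H$, and $p_i\le\theta$ off $H$;
- $p_i\le\theta^{3/2}$ on $L'$, and $p_i\ge\theta^{3/2}/4$ off $L'$.

Consequently $|H|\le4/\theta$, $|(L')^c|\le4\theta^{-3/2}$ and $|M|\le6\theta^{-2}$.

*Step 2: mass and power sums.* Put $\sigma^2=\theta^3/\Lambda$. By (3.1), the variance of $\hat p^{(1)}(H)$ is at most $|H|\sigma^2\le4\theta^2/\Lambda$. For $2\le m\le d$ let
$$
\hat s_m=\sum_{i\in M}\prod_{j=1}^m\hat p_i^{(j)}.
$$
We have $\|p_M\|_2^2+|M|\sigma^2\le2\theta$. By Chebyshev's inequality and Lemma A.2, with probability at least $1-C/\Lambda$,
$$
|\hat p^{(1)}(H)-p(H)|\le\theta/8,\qquad|\hat s_m-s_m(p_M)|\le(2\theta)^m\quad(2\le m\le d). \tag{A.1}
$$

*Step 3: the norm on $L$.* If $L=\emptyset$, put $\hat r=0$. Otherwise let $\Pi$ project onto the orthogonal complement of the columns of $A$ indexed by $L^c$, and put
$$
U=\langle\Pi Y,\Pi Y'\rangle/m_0,\qquad \hat r=\sqrt{U\vee0},\qquad R=\|\Pi Ap\|_2/\sqrt{m_0}.
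$$
The vectors $Y,Y'$ have mean $Ap$ and independent coordinates of variance at most $\rho$. Hence $\mathbb EU=R^2$ and
$$
\operatorname{Var}U\le(2\rho R^2+\rho^2)/m_0\le3\rho^2(R\vee\rho)^2/\Lambda .
$$
So $|U-R^2|\le\rho(R\vee\rho)$ with probability at least $1-3/\Lambda$, and on this event $|\hat r-R|\le\rho$.

We compare $R$ with $r=\|p_L\|_2\le\theta^{3/4}$. The number $R$ is the minimum of $m_0^{-1/2}\|A(p_L+v)\|_2$ over $v$ supported on $L^c$. Choosing $v=0$ and using (3.3) gives $R\le r+\rho$.

For the other direction put $\beta^2=\rho^2|L^c|\le4\rho^2\theta^{-3/2}$. Then $\beta\le1$ and $r\beta^2\le\rho$. By (3.3) and the Cauchy–Schwarz inequality,
$$
R\ge\inf_{y\ge0}\Big(\sqrt{r^2+y^2}-\beta y\Big)-\rho=r\sqrt{1-\beta^2}-\rho\ge r-2\rho .
$$
Thus, with probability at least $1-3/\Lambda$,
$$
\big|\hat r-\|p_L\|_2\big|\le3\rho. \tag{A.2}
$$

*Step 4: simulation.* Choose any $q\in\Delta_k$ that is bounded by $\theta$ on $M$ and by $\theta^{3/2}$ on $L$, and that satisfies (A.1) and (A.2) in place of $p$. If none exists, let the output be arbitrary. The releases take finitely many values, so this choice is measurable.

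Condition on groups (a) and (b), and suppose that the events of Steps 1–3 hold. Then $q$ exists, because $p$ qualifies. If $H=\emptyset$, put $p'=q$ and sample from $\bar Q_{p'}$ directly. Otherwise fix $i_0\in H$ and put
$$
p'=\big(q_{H^c}+q(H)e_{i_0}\big)+\sum_{i\in H}p_i(e_i-e_{i_0}).
$$
This vector equals $q$ off $H$ and equals $p$ on $H\setminus\{i_0\}$. Moreover,
$$
|p'_{i_0}-p_{i_0}|=|q(H)-p(H)|\le\theta/4\le p_{i_0},
$$
so $p'\in\Delta_k$. Draw a uniform permutation $\pi$ and apply Lemma A.1 to $(p')^\pi$, using the histograms of group (c). The output law is within $1/\Lambda$ of $\bar Q_{p'}$.

In either case, $p$ and $p'$ satisfy the hypotheses of Theorem 4.2. Hence $d_{TV}(\bar Q_{p'},\bar Q_p)\lesssim1/\Lambda$. Adding the probabilities of the exceptional events completes the proof. ∎

### A.2 Proof of Theorem 3.3

Apply Lemma A.3 with $a=1/2$ and $K=\lfloor (k/2)\wedge c'\sqrt{N/\log k}\rfloor$, where $c'$ is a small constant. We have $K\ge1$ because $N\ge C\log k$. On the model $\mathcal P$ of that lemma, $D=(1+t^2)/(2K)$. Estimating $D$ is therefore equivalent to estimating $t^2$. ∎

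### A.3 Auxiliary lemmas

**Lemma A.1.** *Let $Q$ be fully interactive. Let $f_0$ and $v_i$, $i\in H$, be known real functions with $\int f_0=1$, $\int v_i=0$ and $\|v_i\|_1\le2$. There is a Markov kernel, not depending on $p$, with the following property. Applied to $n$ independent histograms for $p$ of size at least $\Lambda|H|$, it produces a law within total variation distance $1/\Lambda$ of $Q_f$, provided that $f=f_0+\sum_{i\in H}p_iv_i$ is nonnegative.*

*Proof.* Let $\hat f_u$ be $f$ with $p$ replaced by the $u$-th histogram, and put
$$
W(z)=\prod_u\langle g_u(z),\hat f_u\rangle .
$$
Then $\int W\,d\mu=1$, and $\mathbb EW$ is the $\mu$-density of $Q_f$. The kernel draws $z$ from the density $|W|/S$, where $S=\int|W|\,d\mu\ge1$. Since $\int\big||W|/S-W\big|\,d\mu\le2(S-1)$, its total variation error is at most $\mathbb ES-1$.

Fix $z$ and write $\langle g_u(z),\hat f_u\rangle=\langle g_u(z),f\rangle(1+\zeta_u)$. The $\zeta_u$ are independent and centred. By (2.2), each is a linear form in the histogram error with coefficient vector of squared norm at most $4\alpha^2|H|$. Then (3.1) gives $\mathbb P(\zeta_u<-y)\le e^{-\Lambda y^2/64}$ for $y>0$, and so $\mathbb E|1+\zeta_u|\le1+2e^{-\Lambda/64}$. Integrating over $z$,
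$$
\mathbb ES\le(1+2e^{-\Lambda/64})^n\le1+1/\Lambda .\qquad∎
$$

**Lemma A.2.** *Let $m\ge2$, and let $\hat x^{(1)},\dots,\hat x^{(m)}$ be independent copies of a vector $\hat x$ with mean $x\in[-\theta,\theta]^I$. Assume $\operatorname{Var}\hat x_i\le\sigma^2\le\theta^2$, and $\mathbb E\hat x_i\hat x_{i'}=(1-1/B)x_ix_{i'}$ for $i\ne i'$, where $B\ge1$. If $x\ge0$ or $m$ is even, then*
$$
\mathbb P\Big(\Big|\sum_i\prod_{j\le m}\hat x_i^{(j)}-s_m(x)\Big|>(2\theta)^m\Big)\le m2^{-m-2}\,\frac{\sigma^2(\|x\|_2^2+|I|\sigma^2)}{\theta^4}.
$$

*Proof.* The estimator is unbiased, and distinct summands have nonpositive covariance. Its variance is therefore at most
$$
\sum_i\big[(x_i^2+\sigma^2)^m-x_i^{2m}\big]\le m\sigma^2(2\theta^2)^{m-2}\sum_i(x_i^2+\sigma^2).
$$
Apply Chebyshev's inequality. ∎

**Lemma A.3.** *Let $2\le 2K\le k$, $0<a\le1/2$ and $N\ge C(K/a)^2\log k$. For $t\in[a/2,a]$ and $\nu\in\{\pm1\}^K$, let $p^{t,\nu}$ give the symbols $2l-1$ and $2l$ the probabilities $(1\pm t\nu_l)/(2K)$, for $l\le K$. Let $\mathcal P_0$ be this family and $\mathcal P$ its closure under permutations. If $n'\le cnK$, then*
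$$
\mathcal E_n^{(SI)}(t^2,\mathcal P)<\mathcal E_{n'}^{(SR)}(t^2,\mathcal P_0).
$$

*Proof.* Let half of the individuals produce a histogram. By (3.1), its sup-norm error is less than $a/(4K)$ with probability at least $7/8$. On that event, $S=\{i:\hat p_i>1/(2K)\}$ is exactly the set of the $K$ largest probabilities, and $p(S)=(1+t)/2$.

The other half apply randomized response to $\mathbf 1\{X\in S\}$. Clip the resulting estimate of $t$ to $[a/2,a]$. Chebyshev's inequality gives $\mathcal E_n^{(SI)}\le C'a/\sqrt N$, where $C'$ does not depend on $C$.

For the lower bound we average over orientations, a standard device (see Issartel, 2026, Theorem 2). Write the channel of one individual as in (2.1), so that $\mu$ has mass at most one. The Kullback–Leibler divergence between its outputs under $p^{t,\nu}$ and $p^{t',\nu}$ is at most their $\chi^2$-divergence, and hence at most
$$
\int\langle g(z),p^{t,\nu}-p^{t',\nu}\rangle^2\,\mu(dz).
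$$
The average of this integral over $\nu$ is at most $\alpha^2(t-t')^2/K$. Sum over individuals and average over the public seed. For some $\nu$, the divergence between the transcripts is then at most $n'\alpha^2(t-t')^2/K$.

Take $t=a$ and $t-t'=\frac a2\wedge\frac14\sqrt{K/(n'\alpha^2)}$. By Pinsker's inequality, the total variation distance is less than $1/2$. Therefore
$$
\mathcal E_{n'}^{(SR)}\ge(t^2-t'^2)/2\ge a(t-t')/2 .
$$
This exceeds $C'a/\sqrt N$ when $C$ is large and $c$ is small. ∎

## Appendix B. Proofs of Section 4 (fully interactive protocols)

### B.1 Proof of Theorem 4.1

Put $h=1/(16\sqrt N)$. We may assume $7d\vartheta\le h$, since otherwise the claim is trivial. For $x\in\mathbb C^k$ let
$$
x^\circ=x+k^{-1}(1-s_1(x))\mathbf 1 .
$$
This map takes values in $\{s_1=1\}$, fixes $\Delta_k$, commutes with permutations, and at most doubles $\ell_1$-distances. For an event $E$, define
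$$
F(x)=\bar Q_{(p_{I^c},\,x)^\circ}(E),\qquad x\in\mathbb C^I.
$$
This is a symmetric polynomial.

We apply Lemma B.2 to $p_I$ and $q_I$. Its condition for $m=1$ follows from $\|p_{I^c}-q_{I^c}\|_1\le\vartheta$. If $y$ is a hybrid in the sense of that lemma, then $(p_{I^c},y)$ is nonnegative and has mass within $h$ of one. It is therefore within $\ell_1$-distance $h$ of $\Delta_k$. For $\|v\|_1\le h$, the vector $(p_{I^c},y+v)^\circ$ is then within $4h$ of $\Delta_k$, and Lemma B.1 gives $|F(y+v)|\le2$. Hence
$$
|F(p_I)-F(q_I)|\lesssim d^2\vartheta\sqrt N .
$$

Finally, $F(p_I)=\bar Q_p(E)$. Since $\|(p_{I^c},q_I)^\circ-q\|_1\le2\vartheta$, Lemma B.1 gives $|F(q_I)-\bar Q_q(E)|\lesssim\vartheta\sqrt N$. ∎

### B.2 Proof of Theorem 4.2

Let $r=\|p_L\|_2$ and $r'=\|q_L\|_2$, and assume without loss of generality that $r\ge r'$. Every use of Theorem 4.1 below has $I=M\cup L$ and $\vartheta=4\theta$. Its bound is then $\lesssim d^2\theta\sqrt N\le1/\Lambda$.

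If $r\le\theta$, then $s_m(p_L)$ and $s_m(q_L)$ lie in $[0,\theta^m]$ for $m\ge2$, and Theorem 4.1 applies directly. So let $r>\theta$. We replace $p_L$ and $q_L$ by random vectors from a Gaussian scale family, and then compare the two scales.

*Step 1: the scale family.* Let $w=p(L)$. From $r^2\le w\theta^{3/2}$ we get $w^2/r^2\ge r^2/\theta^3\ge\Lambda^3$. Let $2K$ be the smallest even integer that is at least $(1+\frac1{2\Lambda})w^2/r^2$. Then
$$
2K\le2w^2/r^2\le2\theta^{-2}\le|L| .
$$
Put $b=w/(2K)\le r^2/w\le\theta^{3/2}$ and $\lambda=b/(2\sqrt\Lambda)$. Define $t,t'$ by
$$
r^2=2Kb^2\Big(1+\frac t{4\Lambda}\Big),\qquad r'^2=2Kb^2\Big(1+\frac{t'}{4\Lambda}\Big).
$$
The choice of $K$ gives $t\in[2,3]$. Since $2Kb^2\ge r^2/2$ and $r^2-r'^2\le12r\rho$,
$$
0\le t-t'\le96\Lambda\rho/r\le96/\Lambda . \tag{B.1}
$$
In particular, $t'\in[1,3]$.

Let $\chi$ be a smooth function with $\chi(y)=y$ for $|y|\le\sqrt\Lambda$, and with $|\chi|\le2\sqrt\Lambda$ and $|\chi'|,|\chi''|\le1$ everywhere. Choose $K$ disjoint pairs $(i_l,i_l')$ in $L$. For $\xi\in\mathbb R^K$, define $p(\xi)\in\Delta_k$ to equal $p$ off $L$, to equal $b\pm\lambda\chi(\xi_l)$ on the $l$-th pair, and to vanish on the rest of $L$.

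For $\tau\in[1,3]$ put
$$
P_\tau=\mathbb E\,\bar Q_{p(\xi)},\qquad \xi\sim\mathcal N(0,\tau\,\mathrm{Id}).
$$
The event $\Omega=\{\|\xi\|_\infty\le\sqrt\Lambda\}$ fails with probability at most $ke^{-\Lambda/6}$.

*Step 2: replacement.* Take $\tau=t$. On $\Omega$,
$$
s_2(p(\xi)_L)=2Kb^2+2\lambda^2\|\xi\|_2^2 .
$$
The right side has mean $r^2$ and variance $8K\lambda^4t^2\lesssim b^3/\Lambda^2\le\theta^4/\Lambda^2$. So $|s_2(p(\xi)_L)-r^2|\le\theta^2$ with probability at least $1-C/\Lambda$.

For $m\ge3$, the $m$-th power sums of $p_L$, $q_L$ and $p(\xi)_L$ are nonnegative and at most $(2\theta^{3/2})^{m-1}\le(2\theta)^m$. Theorem 4.1 and convexity give $d_{TV}(\bar Q_p,P_t)\lesssim1/\Lambda$. The same argument with $\tau=t'$, using $3(2\theta)^m\le(4\theta)^m$, gives $d_{TV}(\bar Q_q,P_{t'})\lesssim1/\Lambda$.

*Step 3: comparison of scales.* By convexity it suffices to treat each permutation separately. Absorbing the permutation into the channel, we may replace $\bar Q$ by $Q$ in the definition of $P_\tau$. Let $Z\sim Q_{p(\xi)}$ given $\xi$. The score of $P_\tau$ with respect to $\tau$ is
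$$
(2\tau)^{-1}\,\mathbb E\big[\|\xi\|_2^2/\tau-K\mid Z\big].
$$
Hence
$$
d_{TV}(P_t,P_{t'})\le(t-t')\sup_{\tau\in[1,3]}\sqrt{V_\tau},\qquad V_\tau=\operatorname{Var}\big(\mathbb E[\|\xi\|_2^2/\tau\mid Z]\big). \tag{B.2}
$$

Write $c_u=\langle g_u(z),p(\xi)\rangle\ge1$ and $a_{ul}=\lambda(g_u(z,i_l)-g_u(z,i'_l))$, so that $|a_{ul}|\le2\alpha\lambda$. The negative Hessian of $\sum_u\log c_u$ with respect to $\xi$ has entries
$$
\chi'(\xi_l)\chi'(\xi_{l'})\sum_u\frac{a_{ul}a_{ul'}}{c_u^2}-\mathbf 1\{l=l'\}\,\chi''(\xi_l)\sum_u\frac{a_{ul}}{c_u}.
$$
On $\Omega$ this matrix is at most $\sum_ua_ua_u^\top$, whose trace is at most $4NK\lambda^2\le Nr^2$. Everywhere, its operator norm is at most $4NK\lambda^2+2n\lambda\le4n\lambda$, because $K\lambda\le1/2$.

Apply Lemma B.3 to $\xi/\sqrt\tau$, with $\Gamma_z=3\sum_ua_ua_u^\top$ and $\varepsilon=12n\lambda\mathbf 1_{\Omega^c}$. It gives
$$
V_\tau\le12Nr^2+60n\sqrt k\,e^{-\Lambda/12}\le12Nr^2+1 .
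$$
By (B.1) and (B.2),
$$
d_{TV}(P_t,P_{t'})\lesssim\Lambda\rho\sqrt N+1/\Lambda\lesssim1/\Lambda .\qquad∎
$$

### B.3 Auxiliary lemmas

**Lemma B.1.** *Let $Q$ be fully interactive and $f$ a probability density. Let $v$ be complex-valued with $\int v=0$ and $\|v\|_1\le1/(4\sqrt N)$. Then, for every event $E$,*
$$
|Q_{f+v}(E)|\le2,\qquad|Q_{f+v}(E)-Q_f(E)|\le12\sqrt N\|v\|_1 .
$$

*Proof.* Put $\beta_u=\langle g_u,v\rangle/\langle g_u,f\rangle$, so that $dQ_{f+v}=\prod_u(1+\beta_u)\,dQ_f$. By (2.2), $|\beta_u|\le1/(4\sqrt n)$. Thus $1+2\operatorname{Re}\beta_u\ge1/2$, and
$$
|1+\beta_u|^2\le(1+2\operatorname{Re}\beta_u)(1+2|\beta_u|^2).
$$
The integral of $\prod_u(1+2\operatorname{Re}\beta_u)$ under $Q_f$ is the total mass of $Q_{f+2\operatorname{Re}v}$, which is one. Hence $\int\prod_u|1+\beta_u|^2dQ_f\le e^{1/8}$, which proves the first claim.

The second claim is the Schwarz lemma for $\zeta\mapsto Q_{f+\zeta v}(E)-Q_f(E)$. This function is bounded by 3 for $|\zeta|\le1/(4\sqrt N\|v\|_1)$. ∎

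**Lemma B.2.** *Let $d\ge2$ be any integer with $2^d\ge|I|$. Let $x,x'\in[-\vartheta,\vartheta]^I$ satisfy $|s_m(x)-s_m(x')|\le\vartheta^m$ for $1\le m\le d$. Call $y$ a hybrid if $y_i\in\{0,x_i,x_i'\}$ for all $i$ and $|s_1(y)-s_1(x)|\le7d\vartheta$. Let $F$ be a symmetric polynomial on $\mathbb C^I$ such that $|F(y+v)|\le2$ for all hybrids $y$ and all complex $v$ with $\|v\|_1\le h$. Then*
$$
|F(x)-F(x')|\le176\,d^2\vartheta/h .
$$

*Proof.* Put $\kappa=11d^2\vartheta/h$. We must prove the bound $16\kappa$. Both $x$ and $x'$ are hybrids, so we may assume $\kappa\le1/2$.

For a hybrid $y$, expand $F(y+v)=\sum_mF_m(y;v)$ into parts homogeneous of degree $m$ in $v$. For $\|v\|_1\le11d^2\vartheta$, Cauchy's estimate gives
$$
|F_m(y;v)|\le2\kappa^m,\qquad\text{and hence}\qquad|F(y+v)-F(y)|\le4\kappa . \tag{B.3}
$$
This settles the case $|I|\le d$. Otherwise fix a set $I_0\subset I$ of $d$ auxiliary coordinates.

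*Ordering the other coordinates.* The Steinitz lemma (Grinberg and Sevast'yanov, 1980) states that vectors in the unit ball of a norm on $\mathbb R^d$ with sum zero can be ordered so that all partial sums have norm at most $d$. Apply it, after scaling, to the vectors
$$
w_i=\big((x_i^m-x_i'^m)/\vartheta^m\big)_{m\le d}\in[-2,2]^d,\qquad i\in I,
$$
together with $-\sum_iw_i$. Then delete this last vector and those indexed by $I_0$. We obtain an ordering $i_1,\dots,i_\ell$ of $I\setminus I_0$ whose partial sums $W^{(j)}=w_{i_1}+\dots+w_{i_j}$ satisfy
$$
\|W^{(j)}\|_\infty\le2d+2(d+1)\le5d .
$$

*Compensation.* For each $j$ there is $\zeta^{(j)}\in\mathbb C^{I_0}$ with $s_m(\zeta^{(j)})=\vartheta^mW_m^{(j)}$ for $1\le m\le d$. Indeed, Newton's identities
$$
m\,\mathsf e_m=\sum_{l=1}^m(-1)^{l-1}\mathsf e_{m-l}s_l,\qquad \mathsf e_0=1,
$$
determine the elementary symmetric functions from the prescribed power sums. We take the roots of the corresponding monic polynomial.

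Since $|s_m|\le(5d\vartheta)^m$, induction gives $|\mathsf e_m|\le(5d\vartheta)^m$. The leading term of the polynomial therefore dominates outside the disc of radius $10d\vartheta$, and all roots lie in that disc. Note that $\zeta^{(0)}=0$.

*The path.* Let $x^{(j)}$ equal $x'$ on $i_1,\dots,i_j$, equal $x$ on $i_{j+1},\dots,i_\ell$, and equal $\zeta^{(j)}$ on $I_0$. By construction, its first $d$ power sums do not depend on $j$.

Write $x^{(j-1)}=y+v$ and $x^{(j)}=y+v'$, where $v,v'$ are supported on $I_0\cup\{i_j\}$ and $y$ vanishes there. Then $\|v\|_1,\|v'\|_1\le11d^2\vartheta$. Also $|s_1(y)-s_1(x)|\le(d+5d+1)\vartheta$, so $y$ is a hybrid.

Restricted to the coordinates $I_0\cup\{i_j\}$, the polynomial $F_m(y;\cdot)$ is symmetric of degree $m$. It is therefore a polynomial in $s_1,\dots,s_m$, and $F_m(y;v)=F_m(y;v')$ for $m\le d$. By (B.3),
$$
|F(x^{(j)})-F(x^{(j-1)})|\le8\kappa^{d+1}\le8\kappa/|I| .
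$$

Finally, $\|x^{(0)}-x\|_1$ and $\|x^{(\ell)}-x'\|_1$ are at most $11d^2\vartheta$, so each end of the path costs at most $4\kappa$. The total is at most $16\kappa$. ∎

**Lemma B.3.** *Let $\xi\sim\mathcal N(0,\mathrm{Id}_K)$, and let $Z$ have conditional density $z\mapsto e^{\varphi_z(\xi)}$ given $\xi$. Assume that each $\varphi_z$ is smooth and bounded, with bounded first and second derivatives. If*
$$
-\nabla^2\varphi_z(\xi)\preceq\Gamma_z+\varepsilon(\xi)\,\mathrm{Id},\qquad\Gamma_z\succeq0,\quad\varepsilon\ge0,
$$
*then*
$$
\operatorname{Var}\big(\mathbb E[\|\xi\|_2^2\mid Z]\big)\le4\,\mathbb E\operatorname{tr}\Gamma_Z+10K\,(\mathbb E\varepsilon^2)^{1/2}.
$$

*Proof.* We bound the posterior variance of $\|\xi\|_2^2$ from below by an argument of Cramér–Rao type. Fix $z$. Let $e^{-V}$ be the posterior density, with expectation $\mathbb E_z$, mean $\bar\xi$ and covariance $\Sigma$. Put $G=(\mathrm{Id}+\Gamma_z)^{-1}\preceq\mathrm{Id}$, so that $\nabla^2V\preceq G^{-1}+\varepsilon\,\mathrm{Id}$.

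Integration by parts gives $\operatorname{Cov}_z(\xi,\nabla V)=\mathrm{Id}$ and $\operatorname{Cov}_z(\nabla V)=\mathbb E_z\nabla^2V$. Hence
$$
0\preceq\operatorname{Cov}_z(\xi-G\nabla V)\preceq\Sigma-G+(\mathbb E_z\varepsilon)\,\mathrm{Id},
$$
and so
$$
\operatorname{tr}(G\Sigma)\ge\operatorname{tr}G^2-K\,\mathbb E_z\varepsilon . \tag{B.4}
$$

Put $v=G(\xi-\bar\xi)$ and $S=\langle v,\nabla V\rangle-\operatorname{tr}G$. Integration by parts gives $\mathbb E_z[\psi S]=\mathbb E_z\langle\nabla\psi,v\rangle$. Take in turn $\psi=1$, $\psi=\|\xi\|_2^2$ and $\psi=S$. We obtain $\mathbb E_zS=0$, then $\mathbb E_z[\|\xi\|_2^2S]=2\operatorname{tr}(G\Sigma)$, and finally
$$
\mathbb E_zS^2=\operatorname{tr}G^2+\mathbb E_z[v^\top\nabla^2V\,v]\le\operatorname{tr}G^2+\operatorname{tr}(G\Sigma)+\mathbb E_z\big[\varepsilon\|\xi-\bar\xi\|_2^2\big].
$$
Now use $\operatorname{Var}_z(\|\xi\|_2^2)\ge2\,\mathbb E_z[\|\xi\|_2^2S]-\mathbb E_zS^2$, inequality (B.4), and $\operatorname{tr}G^2\ge K-2\operatorname{tr}\Gamma_z$. This yields
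$$
\operatorname{Var}_z(\|\xi\|_2^2)\ge2K-4\operatorname{tr}\Gamma_z-3K\,\mathbb E_z\varepsilon-\mathbb E_z\big[\varepsilon\|\xi-\bar\xi\|_2^2\big].
$$
Average over $Z$ and subtract from $\operatorname{Var}\|\xi\|_2^2=2K$. The claim follows from the Cauchy–Schwarz inequality and $\mathbb E\|\xi-\bar\xi\|_2^4\le16\,\mathbb E\|\xi\|_2^4\le48K^2$. ∎

## Appendix C. Proofs of Section 5 (smooth densities)

### C.1 Proof of Theorem 5.1(i)

Take $\Lambda=\lceil C_0\log(2n)\rceil$, and in this proof put $\theta=\Lambda^{-4}N^{-1/2}$. Let $J$ be the smallest integer with $2^{-J(1+s)}\le\theta$. Then $2\le2J\le\Lambda$ and $2^J\le2\Lambda^4N^{1/(2s+2)}$.

Let $\bar Q_f$ be the average of $Q_f$ over independent, uniformly random signed permutations of the levels $j\ge J$. As for Corollary 3.2, it suffices to simulate $\bar Q_f$ within $C/\Lambda$, uniformly over $\mathcal H_s$.

*Changing one level.* Let $j\ge J$ and $d\ge j\vee2$. Suppose two elements of $\mathcal H_s$ differ only at level $j$. Suppose further that their coefficients there are bounded in modulus by $\vartheta$, and that their power sums of even order $m\le d$ differ by at most $\vartheta^m$. We claim that the two laws $\bar Q$ are at total variation distance
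$$
\lesssim d^2\vartheta\sqrt N. \tag{C.1}
$$
By invariance we may sort both coefficient vectors by decreasing modulus and give them alternating signs. Their odd power sums then lie in $[0,\vartheta^m]$. All hybrids define elements of $\mathcal H_s$, and $\|\sum_lv_lh_{jl}\|_1=\|v\|_1$. So (C.1) follows from Lemmas B.1 and B.2 with $h=1/(4\sqrt N)$.

*Levels $j\ge2J$.* Here $\|x_{j\cdot}\|_2\le2^{-j(1/2+s)}$. Apply (C.1) with this value of $\vartheta$ and with $d=j$. Setting all these levels to zero costs
$$
\lesssim\sqrt N\sum_{j\ge2J}j^22^{-j(1/2+s)}\lesssim J^2\theta\sqrt N\le1/\Lambda .
$$
Passing to infinitely many levels is justified because the Haar series converge uniformly over $\mathcal H_s$.

*Levels $J\le j<2J$.* The coefficient $x_{jl}$ is the difference between the probabilities of two adjacent dyadic cells of length $2^{-j-1}$, and $|x_{jl}|\le\theta$. For each of these levels, collect $2J$ histograms on the corresponding cells, each of size $\lceil16\Lambda^22^J\alpha^{-2}\theta^{-2}\rceil$.

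The resulting coefficient estimates satisfy the assumptions of Lemma A.2 with $\sigma^2=\theta^22^{-J}\Lambda^{-2}$. Moreover,
$$
\|x_{j\cdot}\|_2^2+2^j\sigma^2\le2^{J+1}\theta^2 .
$$
Hence, except with probability $J/\Lambda^2$, all power sums of even order $m\le2J$ at all these levels are estimated within $(2\theta)^m$.

Choose coefficients $x'_{jl}$ that obey the bounds defining $\mathcal H_s$ and fit the estimates to this accuracy. By (C.1) with $\vartheta=4\theta$ and $d=2J$, replacing the true levels by the fitted ones costs $\lesssim J^3\theta\sqrt N\le1/\Lambda$.

*Levels $j<J$.* Let $p_i$ be the true probabilities of the $2^J$ dyadic cells $A_i$ of length $2^{-J}$. The modified density is
$$
f'=\Big(1+\sum_{J\le j<2J}\sum_lx'_{jl}h_{jl}\Big)+\sum_ip_i\big(2^J\mathbf 1_{A_i}-1\big)\ \in\ \mathcal H_s .
$$
The first bracket is known, and the random signed permutations act only on it. Lemma A.1 therefore simulates $\bar Q_{f'}$ within $1/\Lambda$ from $n$ further histograms of size $\Lambda2^J$.

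All releases are non-interactive. The number of individuals is $\lesssim\Lambda^{12}n2^J\lesssim\Lambda^{16}nN^{1/(2s+2)}$. ∎

### C.2 Proof of Theorem 5.1(ii)

For $K=2^j$ put $k=2K$ and $a=L_0K^{-s}/2$. Take the largest such $K$ that satisfies the condition of Lemma A.3. Then $K\asymp(N/\log N)^{1/(2s+2)}$, with constants depending on $s$ and $L_0$.

Let $\mathcal P$ consist of the densities
$$
1+\frac tK\sum_l\nu_lh_{jl},\qquad t\in[a/2,a],\quad\nu\in\{\pm1\}^K .
$$
This is a levelwise symmetric subset of $\mathcal H_s$, and $D=1+t^2$ on it. The densities are constant on $2K$ dyadic cells, with cell probabilities $p^{t,\nu}$. A protocol for them is therefore equivalent to a protocol of the same class for the cell index. Lemma A.3 gives the result. ∎
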